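\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lemma}[thm]{{\bf Lemma}}
\newtheorem{fact}[thm]{{\bf Fact}}
\newtheorem{claim}[thm]{{\bf Claim}}

\theoremstyle{definition}
\newtheorem{define}[thm]{{\bf Definition}}
\newtheorem{question}[thm]{{\bf Question}}

\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\p}{\mathcal{P}}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\res}{\mathbin{\upharpoonright}}
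\newcommand{\cat}{{}^\frown}

\title[]{Reverse Easton iterations and the class mantle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the ground model of a proper class reverse Easton iteration
with a closure point is unique up to set forcing.
This yields an inner model of $\ZF$, the class mantle,
which is invariant under set forcing and under all such iterations.
Given a proper class of extendible cardinals, the class mantle is a weak extender model,
and there is also a definable weak extender model of $\ZFC$
which is invariant under set forcing and under all sparse iterations of this kind.
\end{abstract}
\maketitle

\section{Introduction}

An inner model $W$ of $\ZFC$ is called a \emph{ground} when $V=W[G]$ for some set-generic $G$,
and the \emph{mantle} consists of the sets common to all grounds (Fuchs-Hamkins-Reitz \cite{FHR}).
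Set forcing cannot change the mantle (Usuba \cite{DDG}),
and large cardinals keep it close to $V$:

\begin{fact}[Usuba \cite{Usuba}]\label{usuba}
In the presence of an extendible cardinal, the mantle is a ground.
\end{fact}

Goldberg \cite{GolU} showed that this hypothesis is optimal.
Fact \ref{usuba} suggests that the mantle is a core of the universe,
but class forcing stands in the way.
A reverse Easton iteration can turn any model into one which is its own mantle
(Reitz \cite{Reitz}, Hamkins-Reitz-Woodin \cite{HRW}),
and many such iterations preserve extendible cardinals (Bagaria-Poveda \cite{BP}).
So it is natural to ask whether some inner model close to $V$ survives these iterations as well.
We show that the answer is yes.

Throughout, inner models satisfy $\ZFC$ unless we say otherwise,
and all generic filters are elements of $V$.
The following definitions isolate what we need from a reverse Easton iteration.

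\begin{define}
Let $\de$ be an infinite ordinal.
\begin{enumerate}
\item $V$ is \emph{$\de$-closed over} an inner model $U$ if
every set of ordinals belongs to $U[H]$ for some poset $\bbQ$
which is ${\le}\de$-strategically closed in $U$ and some $(U,\bbQ)$-generic $H$.
\item (Hamkins \cite{Hamkins}) An inner model $N$ has a \emph{closure point} at $\de$ if
$\de$ is a cardinal of $N$, and there are an atomless poset $\bbP \in N$
of size $\le \de$ in $N$ and an $(N,\bbP)$-generic $G$ such that $V$ is $\de$-closed over $N[G]$.
\end{enumerate}
\end{define}

\begin{define}\label{classground}
An inner model $W$ is a \emph{class ground} if:
\begin{enumerate}
\item For every $\de$, $V$ is $\de$-closed over some set-forcing extension of $W$.
\item Some set-forcing extension of $W$ either equals $V$ or has a closure point.
\end{enumerate}
A class ground is \emph{proper} if it is not a ground.
\end{define}

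Every ground is a class ground, and so is every ground of a class ground.
Clause (1) holds when $V$ is obtained from $W$ by an iteration, definable or not,
whose tails become arbitrarily strategically closed.
Clause (2) holds, for instance, if the iteration adds a Cohen real first
and is $\sigma$-closed from then on.

Our first theorem needs no large cardinals.

\begin{thm}\label{thmA}
Any two proper class grounds have a common ground.
Moreover, if there is a proper class ground, then $V$ has no ground other than itself.
\end{thm}

So an iteration hides less than it seems to:
the mantle of the original model is definable in the extension, without parameters
and without any knowledge of the iteration.
The second assertion was known for particular iterations,
see \cite{Reitz}, \cite{HRW}, and Davis \cite{Davis}.

\begin{define}
$W$ is an \emph{iterated class ground} if there is a finite sequence
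$V=W_0, W_1,\dotsc,W_n=W$ in which each model is a class ground of the previous one.
The \emph{class mantle} $\bbC$ is the intersection of all iterated class grounds.
\end{define}

Following Woodin \cite{SEM}, a transitive class model $N$ of $\ZF$ is a
\emph{weak extender model for $\ka$} if for every $\la \ge \ka$ there is a normal fine
ultrafilter $\calU$ over $\p_\ka(\la)$ with $N \cap \p_\ka(\la) \in \calU$ and $\calU \cap N \in N$.

\begin{thm}\label{thmB}
The class mantle is a model of $\ZF$ definable without parameters,
and $\bbC^W=\bbC$ for every class ground $W$.
If there is a proper class of extendible cardinals, then:
\begin{enumerate}
\item $V$ has a smallest class ground.
\item For every sufficiently large extendible $\ka$, $\bbC$ is a weak extender model for $\ka$,
it has the $\ka$-covering and the $\ka$-approximation properties, and $\ka$ is extendible in $\bbC$.
\end{enumerate}
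\end{thm}

We do not know whether $\bbC$ satisfies the Axiom of Choice.
We do obtain an invariant model of $\ZFC$ for iterations which pause from time to time.

\begin{define}
A limit cardinal $\nu$ of $W$ is a \emph{gap} for $W$ if there are a poset $\bbP \in W$
of size $<\nu$ in $W$ and a $(W,\bbP)$-generic $G$ such that
$W[G]$ contains every bounded subset of $\nu$.
A class ground $W$ is \emph{sparse} if $(\theta^{+\theta})^W$ is a gap for $W$
whenever $\theta$ is a sufficiently large singular limit of extendible cardinals.
\end{define}

Grounds are sparse.
So is a class ground given by an Easton iteration which acts only at inaccessible stages $\alpha$,
with ${<}\alpha$-closed posets smaller than the next supercompact cardinal of $W$.
By the \emph{HOD Conjecture} we mean Woodin's conjecture \cite{Midrasha} that
$\ZFC$ with a supercompact cardinal proves the HOD Hypothesis.

\begin{thm}\label{thmC}
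There is a class $\bbK$, definable without parameters, such that:
\begin{enumerate}
\item $\bbK^W=\bbK$ for every sparse class ground $W$.
\item If there is a proper class of extendible cardinals, then $\bbK$ is a model of $\ZFC$
and a weak extender model for every sufficiently large extendible cardinal.
\end{enumerate}
If the HOD Conjecture holds, then there is such a class for which (1) holds for all class grounds.
\end{thm}

An invariant weak extender model is one of the things that Woodin's Ultimate-$L$ program
\cite{Midrasha} was meant to supply,
and Poveda \cite{Poveda} has recently announced that the Ultimate-$L$ Conjecture fails.
Our models come from geology alone, and we make no claim that they have a fine structure.
We also do not treat arbitrary class forcing:
Easton products and merely distributive iterations fall outside Definition \ref{classground}.

\section{Some materials}

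We write $W_\alpha$ for $W \cap V_\alpha$.
If $\bbQ$ is ${\le}\de$-strategically closed, we can build a descending sequence
$\seq{q_i \mid i \le \de}$ \emph{along a strategy}:
at a successor step we choose any extension of $q_i$ and let $q_{i+1}$ be the answer
of a fixed winning strategy, and at limit steps the strategy supplies $q_i$.

\begin{fact}\label{basic}
\begin{enumerate}
\item (See Lemma 15.43 in Jech \cite{Jech}.)
If $N \subseteq U \subseteq N[G]$ are inner models and $G$ is set-generic over $N$,
then $N$ is a ground of $U$ and $U$ is a ground of $N[G]$.
\item (\cite{DDG}) Any two grounds have a common ground. In particular they have the same mantle.
\end{enumerate}
\end{fact}

\begin{define}[\cite{Hamkins}]
Let $\de$ be a regular uncountable cardinal.
A transitive class model $W$ of $\ZF$ has the \emph{$\de$-covering property} if
each set of fewer than $\de$ ordinals is contained in a member of $W$ of size $<\de$.
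It has the \emph{$\de$-approximation property} if it contains every set $A$ of ordinals
such that $A \cap a \in W$ for all $a \in W$ of size $<\de$.
An inner model of $\ZFC$ with both properties is a \emph{$\de$-pseudo-ground},
and a \emph{pseudo-ground} is a $\de$-pseudo-ground for some $\de$.
\end{define}

For a model $W$ of $\ZFC$, both properties extend to subsets of any member of $W$.

\begin{fact}[\cite{Hamkins}]\label{hamkins}
An inner model with a closure point at $\de$ is a $\de^+$-pseudo-ground.
If $\ka$ is regular uncountable and $V=W[G]$ by a poset of size $<\ka$,
then $W$ is a $\ka$-pseudo-ground.
\end{fact}

\begin{fact}[Hamkins, see Laver \cite{Laver}, \cite{FHR}, and \cite{GOP}]\label{unique}
A $\de$-pseudo-ground $W$ is determined by $W \cap H(\de^+)$.
It is definable from $\de$ and this set, by a formula which does not depend on $W$.
\end{fact}

\begin{lemma}\label{closure}
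\begin{enumerate}
\item Let $W$ be a $\de$-pseudo-ground and $X \in W$.
There is $F:[X]^{<\de} \to [X]^{<\de}$ such that every $F$-closed $b \subseteq X$ belongs to $W$.
Here $b$ is \emph{$F$-closed} if $F(y) \subseteq b$ for all $y \in [b]^{<\de}$.
\item Let $W_n$ $(n<\om)$ be $\de$-pseudo-grounds, $X \in \bigcap_n W_n$,
and $\rho=\rho^{<\de} \ge \de$.
Then every subset of $X$ of size $\le \rho$ is contained in a subset of $X$
of size $\le \rho$ which lies in $\bigcap_n W_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Choose $F(y) \in W$ with $y \subseteq F(y)$.
If $b$ is $F$-closed and $a \in W$ has size $<\de$, then $b \cap a=F(b \cap a) \cap a \in W$.
So $b \in W$ by approximation.

(2). Close the given set, in $\de$ steps, under the functions given by (1) for all the $W_n$.
\end{proof}

\begin{lemma}\label{trans}
Let $W$ be a $\de_0$-pseudo-ground of $V$, and $W'$ a $\de_1$-pseudo-ground of $W$.
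Then $W'$ is a $(2^\nu)^+$-pseudo-ground of $V$ for every cardinal $\nu \ge \de_0,\de_1$.
\end{lemma}
\begin{proof}
Given a set of at most $2^\nu$ ordinals, close it under the function of Lemma \ref{closure}
for $W$, and then, inside $W$, under the function for $W'$.
The result lies in $W'$ and has size $\le 2^\nu$ in $V$. This proves covering.

Suppose $A \cap a \in W'$ for all $a \in W'$ of size $\le 2^\nu$.
By covering, $A \cap a \in W$ for all $a \in W$ of size $\le 2^\nu$.
Hence $A \in W$, and then $A \in W'$.
\end{proof}

Taking $W'=W$, we see that any countably many pseudo-grounds are all $\de$-pseudo-grounds
for one $\de$, which can be taken arbitrarily large.
By Fact \ref{hamkins} and Lemma \ref{trans}, every iterated class ground is a pseudo-ground.
So Fact \ref{unique} lets us refer to these models by set parameters,
and the notions in the introduction are first-order.

The next argument is taken from \cite{Usuba}.

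\begin{lemma}\label{glue}
Let $\Phi$ be a formula, possibly with parameters.
Suppose that for a proper class of inaccessible $\chi$ there is a $\ka$-pseudo-ground $N$
of $V_\chi$ with $\Phi(\chi,N)$.
Then there is a $\ka$-pseudo-ground $K$ of $V$ such that $\Phi(\chi,K_\chi)$ holds
for a proper class of inaccessible $\chi$.
\end{lemma}
\begin{proof}
One value of $N \cap H(\ka^+)$ occurs for a proper class of $\chi$.
By Fact \ref{unique} applied in $V_\chi$, the corresponding models are unique
and are rank initial segments of one another.
Their union $K$ is transitive, almost universal, and closed under the G\"odel operations,
and each of its members has a well-ordering in $K$.
So $K$ is an inner model, and it is clearly as required.
\end{proof}

For a single model, the following lemma is a form of the universality theorems of
Hamkins \cite{Hamkins} and Woodin \cite{SEM}.

\begin{lemma}\label{embed}
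Let $W_n$ $(n<\om)$ be $\de$-pseudo-grounds such that $C=\bigcap_n W_n$ is a model of $\ZF$,
and let $\ka>\de$ be extendible.
\begin{enumerate}
\item If $\chi>\ka$ is inaccessible and $j:V_{\chi+1} \to V_{\chi'+1}$ is elementary
with critical point $\ka$, then $j(C_\chi)=C_{\chi'}$, and $j \res x \in C$ for every $x \in C_\chi$.
\item $C$ is a weak extender model for $\ka$, it has the $\ka$-covering and
the $\ka$-approximation properties, and $\ka$ is extendible in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). It is enough to treat each $W=W_n$ separately.
Both $j(W_\chi)$ and $W_{\chi'}$ are $\de$-pseudo-grounds of $V_{\chi'}$,
and they have the same intersection with $H(\de^+)$. So they are equal.

Let $x \in W_\chi$, and let $a \in W$ be a subset of $x$ of size $<\de$.
If $e \in W$ is a bijection from an ordinal onto $a$, then $j \res a=j(e) \circ e^{-1} \in W$.
By approximation, the subset $j \res x$ of $x \times j(x)$ lies in $W$.

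(2). Given $\la \ge \ka$, take $j$ as in (1) with $\la<\chi<j(\ka)$.
Then $j \res C_\la : C_\la \to C_{j(\la)}$ is elementary and belongs to $C$,
so $\ka$ is extendible in $C$.
Let $\calU=\{X \subseteq \p_\ka(\la) \mid j``\la \in j(X)\}$.
Since $j``\la \in j(C_\chi)$, we have $C \cap \p_\ka(\la) \in \calU$.
The set $\calU \cap C$ is computed from $j \res C_{\la+2}$, so it lies in $C$.

Covering follows from Lemma \ref{closure}.
If $A \cap a \in C$ for all $a \in C$ of size $<\ka$, then by covering
$A \cap a \in W_n$ for all $a \in W_n$ of size $<\de$. Hence $A \in W_n$ for every $n$.
\end{proof}

\section{The proof of Theorem \ref{thmA}}

The idea is that a model with a closure point contains no perfect set,
whereas it would have to contain one if it contained a set added by highly closed forcing.

A \emph{$\de$-tree} is a family $\seq{t_s \mid s \in {}^{<\de}2}$
of functions from sets of ordinals into $2$ such that
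$s \subseteq s'$ implies $t_s \subseteq t_{s'}$,
and $t_{s \cat 0}$, $t_{s \cat 1}$ take different values at some common point.
For $r \in {}^\de 2$ let $t_r=\bigcup_{i<\de} t_{r \res i}$.

The first lemma is an analogue of the theorems on perfect sets of old reals by
Groszek-Slaman \cite{GS} and Veli\v{c}kovi\'c-Woodin \cite{VW}.
Its proof adapts the mixing of names in Hamkins' proof of Fact \ref{hamkins}.

\begin{lemma}\label{thin}
Suppose $N$ has a closure point at $\de$.
Then for every $\de$-tree there is $r \in {}^\de 2$ such that no function in $N$ extends $t_r$.
\end{lemma}
\begin{proof}
Suppose some $\de$-tree is a counterexample. Let $\bbP$ and $G$ witness the closure point.
The tree lies in $N[G][H]$, where $G*H$ is generic for a poset $\bbP * \dot\bbQ \in N$
and $\dot\bbQ$ is forced to be ${\le}\de$-strategically closed.
Take a name $\dot t$ and a condition $(p^*,\dot q_0)$ forcing that $\dot t$ is a $\de$-tree
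and that each $\dot t_r$ is extended by a function in the ground model.
We may assume that $p^*$ is the largest element of $\bbP$.

Work in $N$, and let $\seq{p_i \mid i<\de}$ list $\bbP$.
We define $\bbP$-names $\dot q_i$ and $\dot s_i$ for $i \le \de$.
It will be forced by $\bbP$ that $\seq{\dot q_i \mid i \le \de}$ is built along a strategy,
and that $\seq{\dot s_i \mid i \le \de}$ is an increasing chain with $\dot s_i \in {}^i 2$.
This determines what happens at limit steps.

Suppose $\dot q_i$ and $\dot s_i$ are given.
Find $(p,\dot q) \le (p_i,\dot q_i)$, an ordinal $\xi_i$, and $v_i<2$ such that
\[
(p,\dot q) \Vdash \dot t_{\dot s_i \cat 0}(\xi_i)=v_i \text{ and }
\dot t_{\dot s_i \cat 1}(\xi_i)=1-v_i.
\]
By mixing, we may assume that $\Vdash_\bbP \dot q \le \dot q_i$.
Let $\dot q_{i+1}$ name the answer of the strategy to $\dot q$.
Since $\bbP$ is atomless, there are incompatible $p_i^0,p_i^1 \le p$.
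Let $\dot s_{i+1}$ name $\dot s_i \cat 1$ if $p_i^1$ is in the generic filter,
and $\dot s_i \cat 0$ otherwise.

At the end, take $(p',\dot q') \le (p^*,\dot q_\de)$ and a function $y \in N$
such that $(p',\dot q')$ forces $\dot t_{\dot s_\de} \subseteq \check y$.
We have $p'=p_i$ for some $i<\de$.
Then $(p_i^0,\dot q')$ forces $\check y(\xi_i)=v_i$,
while $(p_i^1,\dot q')$ forces $\check y(\xi_i)=1-v_i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{main}
Suppose $N$ has a closure point at $\de$, and let $\mu=2^\de$.
If $V$ is $2^\mu$-closed over an inner model $U$, then $N \subseteq U$.
\end{lemma}
\begin{proof}
$U$ contains all sequences of ordinals of length $2^\mu$.
So $U$ and $V$ agree on ${}^{\le\de}2$, on $\de^+$ and $\mu$,
and on the sets of ordinals of size $\le \mu$. The set
\[
Y=\{y \in N \mid y:\alpha \to 2 \text{ for some } \alpha<\mu^+\}
\]
is coded by a sequence of ordinals of length $2^\mu$, so $Y \in U$.
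For a set $b$ of ordinals, let $e_b:\ot(b) \to b$ be its increasing enumeration.

Suppose $N \nsubseteq U$. Then there is a function $A:\la \to 2$ in $N \setminus U$.
Since $N$ is a $\de^+$-pseudo-ground, Lemma \ref{closure} gives
$F:[\la]^{\le\de} \to [\la]^{\le\de}$ all of whose closed sets lie in $N$. Hence
\begin{equation}\tag{$*$}
A \circ e_b \in Y \quad\text{for every $F$-closed } b \in [\la]^{\le\mu}.
\end{equation}
Take a ${\le}2^\mu$-strategically closed $\bbQ \in U$ and a $(U,\bbQ)$-generic $H$ with $A,F \in U[H]$.
The statement $(*)$ mentions $N$ only through the set $Y \in U$.
So there are names $\dot A$, $\dot F$ and a condition $q_\emptyset \in \bbQ$ forcing that
$\dot A:\la \to 2$ is not in the ground model,
that $\dot F$ maps $[\la]^{\le\de}$ into itself,
and that $(*)$ holds for $\dot A$, $\dot F$, and $\check Y$.

Work in $U$. We build conditions $q_s$ and functions $t_s$ for $s \in {}^{\le\de}2$,
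along a strategy on each branch, such that $q_s \Vdash t_s \subseteq \dot A$.
Let $t_\emptyset=\emptyset$.
Given $q_s$, there is $\xi<\la$ such that $q_s$ does not decide $\dot A(\xi)$,
because $\dot A$ is forced to be new.
For $k<2$, let $t_{s \cat k}=t_s \cup \{(\xi,k)\}$,
and let $q_{s \cat k}$ be the answer of the strategy to an extension of $q_s$ forcing $\dot A(\xi)=k$.
At limit levels, take unions of the functions and follow the strategy.
Then $\seq{t_s \mid s \in {}^{<\de}2}$ is a $\de$-tree.

\begin{claim}
There is $b \in [\la]^{\le\mu}$ containing the domain of every $t_s$ such that,
for each $r \in {}^\de 2$, some extension of $q_r$ forces that $b$ is $\dot F$-closed.
\end{claim}
\begin{proof}[Proof of the claim]
We build a continuous increasing chain $\seq{b_i \mid i \le \de^+}$ in $[\la]^{\le\mu}$ and,
simultaneously for all $r \in {}^\de 2$, sequences $\seq{q_r^i \mid i \le \de^+}$ along a strategy.
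Let $b_0$ be the union of the domains of the $t_s$, and let $q_r^0=q_r$.
The set $[b_i]^{\le\de}$ has size at most $\mu^\de=\mu$,
so we can choose $q_r^{i+1}$ deciding $\dot F \res [b_i]^{\le\de}$.
Let $b_{i+1}$ be the union of $b_i$ and all the values so decided, for all $r$.
There are only $\mu$ many $r$, so $\size{b_{i+1}} \le \mu$.

Let $b=b_{\de^+}$. Every member of $[b]^{\le\de}$ is contained in some $b_i$ with $i<\de^+$.
Therefore each $q_r^{\de^+}$ forces that $b$ is $\dot F$-closed.
\end{proof}

Fix such a $b$, and let $r \in {}^\de 2$.
By $(*)$, some extension of $q_r$ forces $\dot A \circ e_b=\check y$ for some $y \in Y$.
Then $t_r \circ e_b \subseteq y$, and $y \in N$.
So the $\de$-tree $\seq{t_s \circ e_b \mid s \in {}^{<\de}2}$ contradicts Lemma \ref{thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $W_0$ and $W_1$ be proper class grounds.
Since $W_1$ is proper, some set-forcing extension of $W_1$ has a closure point.
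By Lemma \ref{main} and clause (1) of Definition \ref{classground} for $W_0$,
there is a set-forcing extension $W_0[G_0]$ containing $W_1$.
In the same way, $W_0 \subseteq W_1[G_1]$ for some set-generic $G_1$
such that $V$ is $\om$-closed over $W_1[G_1]$.
In particular $G_0 \in W_1[G_1][H]$ for some set-generic $H$. Thus
\[
W_1 \subseteq W_0[G_0] \subseteq W_1[G_1][H].
\]
By Fact \ref{basic}, $W_1$ is a ground of $W_0[G_0]$, and so $W_0$ and $W_1$ have a common ground.

For the second assertion, let $W$ be a class ground and suppose that $N \ne V$ is a ground.
Then $V$ is an extension of $N$ by an atomless poset, so $N$ has a closure point.
Lemma \ref{main} gives $N \subseteq W[G]$ for some set-generic $G$.
By Fact \ref{basic}, $W[G]$ is a ground. Hence $W$ is not proper.
\end{proof}

\section{The proof of Theorem \ref{thmB}}

\begin{lemma}\label{directed}
Any two iterated class grounds have a common iterated class ground.
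\end{lemma}
\begin{proof}
First, any two class grounds $W_0$, $W_1$ of $V$ have a common class ground.
If both are grounds, use Fact \ref{basic}. If both are proper, use Theorem \ref{thmA}.
If $W_0$ is a ground and $W_1$ is proper, then $W_0=V$ by Theorem \ref{thmA},
so $W_1$ is a class ground of both.

Now let $V=W_{0,0},W_{1,0},\dotsc,W_{m,0}$ and $V=W_{0,0},W_{0,1},\dotsc,W_{0,n}$
be sequences of successive class grounds.
Applying the first paragraph inside $W_{i,k}$, choose recursively a common class ground
$W_{i+1,k+1}$ of $W_{i+1,k}$ and $W_{i,k+1}$.
Then $W_{m,n}$ is an iterated class ground of both $W_{m,0}$ and $W_{0,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The remarks after Lemma \ref{trans} show that $\bbC$ is definable without parameters.
Let $W$ be an iterated class ground.
Every iterated class ground of $W$ is one of $V$, and by Lemma \ref{directed}
every iterated class ground of $V$ contains one of $W$. So $\bbC^W=\bbC$.
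It follows that $\bbC_\alpha \in W$ for every such $W$, that is, $\bbC_\alpha \in \bbC$.
Thus $\bbC$ is transitive, almost universal, and closed under the G\"odel operations,
so it is a model of $\ZF$ (Theorem 13.9 in \cite{Jech}).

Now suppose there is a proper class of extendible cardinals.
By Lemma \ref{embed}, the same holds in every iterated class ground $W$.
So the mantle of $W$ is a ground of $W$ by Fact \ref{usuba}.

(1). If there is no proper class ground, the mantle of $V$ is the smallest class ground.
Otherwise, by Theorem \ref{thmA}, all proper class grounds have the same mantle,
and the only other class ground is $V$.
This common mantle is a ground of a class ground, so it is the smallest class ground.

(2). Let $M_0$ be the mantle of $V$.
If $M_n$ has a proper class ground, let $M_{n+1}$ be the mantle of that class ground.
Otherwise let $M_{n+1}=M_n$.
By Theorem \ref{thmA} this is well defined, and each $M_n$ is an iterated class ground.

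We check by induction that the mantle of every iterated class ground is some $M_n$.
Suppose $W$ has mantle $M_n$, and $W'$ is a class ground of $W$.
If $W'$ is a ground of $W$, its mantle is $M_n$.
If $W'$ is proper, then $W=M_n$ by Theorem \ref{thmA}, so the mantle of $W'$ is $M_{n+1}$.

Therefore $\bbC=\bigcap_n M_n$.
All the $M_n$ are $\de$-pseudo-grounds for a single $\de$,
and Lemma \ref{embed} applies to every extendible $\ka>\de$.
\end{proof}

\section{The proof of Theorem \ref{thmC}}

Grounds are sparse class grounds, and so are grounds of sparse class grounds.
Hence the previous section goes through unchanged if only sparse class grounds are allowed.
Let $C$ be the resulting version of the class mantle.
It is a model of $\ZF$, and $C^W=C$ for every sparse class ground $W$.

Call a pseudo-ground $K \subseteq C$ \emph{full} if there is an ordinal $\beta$ such that
every set of ordinals in $C$ belongs to $K[G]$ for some $G \in C$ which is
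$K$-generic for a partial order in $K$ on an ordinal $<\beta$.

\begin{lemma}\label{full}
Any two full models have the same mantle.
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be full.
Each $K'_\alpha$ is coded by a set of ordinals in $C$,
so it lies in $K[G]$ for one of set many filters $G$.
A single $G$ works for unboundedly many $\alpha$, and then $K' \subseteq K[G]$.
Similarly $K \subseteq K'[G']$.
The pair $(G,G')$ is coded by a set of ordinals in $C$, so it lies in a set-forcing extension $K'[H]$.
Then $K' \subseteq K[G] \subseteq K'[H]$, and Fact \ref{basic} applies.
\end{proof}

Let $\bbK$ be the mantle of the full models, or the empty set if there are none.
If $W$ is a sparse class ground, then a model $K \subseteq C$ is a pseudo-ground of $W$
if and only if it is a pseudo-ground of $V$, by Lemma \ref{trans}.
So $V$ and $W$ have the same full models, and $\bbK^W=\bbK$. This proves (1) of Theorem \ref{thmC}.

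From now on, suppose there is a proper class of extendible cardinals.
If a full model $K$ exists, then it has an extendible cardinal by Lemma \ref{embed},
so $\bbK$ is a ground of $K$ by Fact \ref{usuba}.
Then $\bbK$ is a pseudo-ground, and (2) follows from Lemma \ref{embed}.
It remains to find a full model.

As in the previous section, $C=\bigcap_n M_n$, where each model in the sequence
$V,M_0,M_1,\dotsc$ is a sparse class ground of the one before it.
Fix a regular $\de$ such that every $M_n$ is a $\de$-pseudo-ground,
and each model in the sequence is $\om$-closed over an extension of the next one
by a poset of size $<\de$.
By covering, the statement $\cf(\xi) \ge \de$ is absolute between all these models.
Fix an extendible $\ka>\de$.

\begin{lemma}\label{stat}
Suppose $\cf(\xi) \ge \de$, and $S \in C$ is a subset of $\xi$ whose members have
countable cofinality in $C$.
Then, for every $n$, $S$ is stationary in $\xi$ in $V$ if and only if it is so in $M_n$.
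\end{lemma}
\begin{proof}
The stationarity of such a set is preserved by posets of size $<\de$ and
by ${\le}\om$-strategically closed posets.
Every club in one model of the sequence lies in an extension of the next model by two such posets.
So stationarity passes upward one step at a time. It passes downward trivially.
\end{proof}

Sparseness is used only in the next lemma.
The covering argument in its proof comes from Usuba's proof of Fact \ref{basic}(2).

\begin{lemma}\label{partition}
For arbitrarily large regular $\la$, $C$ contains a sequence $\seq{S_\alpha \mid \alpha<\la}$
of pairwise disjoint subsets of $E=\{\xi<\la \mid \cf^C(\xi)=\om\}$ which are stationary in $V$.
\end{lemma}
\begin{proof}
Take a large limit $\theta$ of extendible cardinals with $\cf(\theta)=\om_1$.
In each $M_n$, $\theta$ is a singular limit of extendible cardinals.
Let $\nu=\theta^{+\theta}$.
Below a gap, a tail of the cardinals is preserved,
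so by sparseness every $M_n$ computes $\theta^{+\theta}$ as $\nu$.
A nice name for a bounded subset of $\nu$, in a poset of size $<\nu$,
is coded by a bounded subset of $\nu$.
So by induction on $n$, $\nu$ is a gap for $M_n$ in $V$.
Since $\cf(\nu)=\om_1$, there is a cardinal $\mu$ with $\theta<\mu<\nu$ such that,
for every $n$, all bounded subsets of $\nu$ lie in an extension of $M_n$ by a poset of size $\le \mu$.
Let $\la=\mu^{+3}$.

\begin{claim}
For every $f:\la \to \la$ there is $R \in C$ with $f \subseteq R \subseteq \la \times \la$
such that each section $R(\alpha)$ has size $\le \mu^+$.
\end{claim}
\begin{proof}[Proof of the claim]
For each $n$, a subset of $\la \times \la$ with sections of size $\le \mu$
is contained in another such set lying in $M_n$.
To see this, enumerate the sections, and collect the possible values of a name for the enumeration.
So there is an increasing chain $\seq{R_i \mid i<\mu^+}$ of such sets, starting with $f$,
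which meets each $M_n$ cofinally often. Let $R$ be its union.
For any $a$ of size $<\de$, we have $R \cap a=R_i \cap a$ for all large $i$.
By approximation, $R \in M_n$ for every $n$.
\end{proof}

By the claim, every function from $\la$ to $\la$ is bounded pointwise by one in $C$.
So every club in $\la$ contains a club lying in $C$, and hence $E$ is stationary.

Next choose surjections $f_\xi:\mu^{++} \to \xi$ for $0<\xi<\la$.
By the claim and a pairing function, there is $R \in C$ such that
$R(\xi,i)$ is a set of at most $\mu^+$ ordinals containing $f_\xi(i)$.
For $\alpha<\xi$, let $h_\xi(\alpha)=(i,\ot(R(\xi,i) \cap \alpha))$,
where $i$ is least with $\alpha \in R(\xi,i)$.
Then $h_\xi:\xi \to \mu^{++} \times \mu^{++}$ is injective, and $\seq{h_\xi \mid 0<\xi<\la} \in C$.

Now apply Ulam's argument.
For each $\alpha<\la$ there is $c$ such that
$S_{\alpha,c}=\{\xi \in E \mid \alpha<\xi,\ h_\xi(\alpha)=c\}$ is stationary.
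One value $c$ works for $\la$ many $\alpha$, and for this $c$ the sets $S_{\alpha,c}$ are pairwise disjoint.
By Lemma \ref{stat}, the set of $\alpha$ for which $S_{\alpha,c}$ is stationary
lies in every $M_n$, hence in $C$.
Enumerating this set gives the required sequence.
\end{proof}

For $z \in C$, let $\HOD_z^C$ be the class of sets which are, in $C$,
hereditarily definable from ordinals and the single parameter $z$. It is a model of $\ZFC$.
We now use Solovay's lemma, as in Woodin's proof of the HOD Dichotomy \cite{WDR}.

\begin{lemma}\label{local}
For every $x \in C$ and every inaccessible $\chi>\ka$, there is $w \in C$ such that
$\HOD^C_{(x,w)} \cap V_\chi$ is a $\ka$-pseudo-ground of $V_\chi$.
\end{lemma}
\begin{proof}
Take $\la>\chi$ and $\seq{S_\alpha \mid \alpha<\la}$ as in Lemma \ref{partition}.
For $\xi<\la$ with $\cf(\xi) \ge \de$, let
\[
\sigma_\xi=\{\alpha<\xi \mid S_\alpha \cap \xi \text{ is stationary in } \xi\}.
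\]
By Lemma \ref{stat}, the sequence $\vec\sigma$ of these sets lies in $C$.
Let $Z$ be the set of those $\sigma_\xi$ which have size $<\ka$.
Take $j$ and $\calU$ for this $\la$ as in the proof of Lemma \ref{embed}(2), so that $\calU \cap C \in C$.
Solovay's lemma (see \cite{WDR}) says that $j``\la$ is the set of $\alpha<\sup(j``\la)$
for which the $\alpha$-th term of $j(\seq{S_\beta \mid \beta<\la})$ is stationary in $\sup(j``\la)$.
Hence $Z \in \calU$.

Let $w=(\vec\sigma,\calU \cap C)$ and $N=\HOD^C_{(x,w)}$. Then $Z \in N$ and $\calU \cap N \in N$.
Every subset of $\la$ of size $<\ka$ is contained in a member of $Z$, which gives covering.

For approximation, let $\alpha<\chi$, and suppose $A \subseteq \alpha$ satisfies
$A \cap \sigma \in N$ for all $\sigma \in Z$.
In $N$, fix for each $\gamma<\ka$ an injective enumeration $g_\gamma$ of $\p(\gamma) \cap N$.
For $\sigma \in Z$, let $h(\sigma)$ be the ordinal such that
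\[
\{\ot(\sigma \cap \xi) \mid \xi \in A \cap \sigma\}=g_{\ot(\sigma \cap \alpha)}(h(\sigma)).
\]
Since $(2^{\size{\alpha}})^+<\la$, we have $h(\sigma)<\ot(\sigma)$ for $\calU$-almost all $\sigma$.
By normality there is $\beta<\la$ with $h(\sigma)=\ot(\sigma \cap \beta)$ for $\calU$-almost all $\sigma$.
So an ordinal $\xi<\alpha$ belongs to $A$ if and only if
\[
\{\sigma \in Z \mid \ot(\sigma \cap \xi) \in g_{\ot(\sigma \cap \alpha)}(\ot(\sigma \cap \beta))\}
\in \calU \cap N.
\]
Therefore $A \in N$.
\end{proof}

Conclusions like the next one were drawn in $\ZF$ by Woodin \cite{SEM} from the HOD Conjecture,
and by Duncan-Goldberg-Karagila \cite{DGK} from a hypothesis on $\om$-J\'onsson cardinals.
Here the Axiom of Choice in $V$ allows a direct proof.

\begin{lemma}
There is a full model.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the collection of $\ka$-pseudo-grounds contained in $C$.
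By Fact \ref{unique}, it has at most $\rho=2^{2^\ka}$ members.
Every set of ordinals $A \in C$ belongs to some member of $\mathcal{K}$:
apply Lemma \ref{local} with $x=A$ for all large $\chi$, and then Lemma \ref{glue}.

Let $\chi>\rho$ be inaccessible.
For each $K \in \mathcal{K}$ choose $y_K \in K$, a subset of $\chi$ coding $K_\chi$.
By Lemma \ref{closure}, there is $Y \in C$ of size $\le \rho$ with
$\{y_K \mid K \in \mathcal{K}\} \subseteq Y \subseteq \p(\chi) \cap C$.
Take $w$ by Lemma \ref{local} with $x=Y$, and let $N=\HOD^C_{(Y,w)}$.
By Vop\v{e}nka's theorem in $C$ (see Theorem 15.46 in \cite{Jech}),
each $y \in Y$ lies in $N[G]$ for some $G \in C$ which is $N$-generic for a copy of the poset of
nonempty subsets of $Y$ that are ordinal definable from $(Y,w)$ in $C$.
This poset has size $\le 2^\rho$ in $V$.

Every bounded subset of $\chi$ in $C$ is constructible from some $y_K$.
So it lies in an extension of $N_\chi$ by a filter in $C$,
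generic for a partial order on an ordinal $<(2^\rho)^+$.
This bound does not depend on $\chi$, so Lemma \ref{glue} yields a full model.
\end{proof}

This proves (2). For the last sentence of Theorem \ref{thmC} we use the following.

\begin{fact}[Woodin, Theorem 229 in \cite{SEM}; see also \cite{Midrasha}]\label{woodin}
$(\ZF)$ Assume the HOD Conjecture, and let $\ka$ be extendible.
Then there is an inner model $K$ of $\ZFC$, definable from a parameter, such that
every set of ordinals is generic over $K$ for a poset of size $<\ka$.
\end{fact}

Define full models and $\bbK$ as before, with $\bbC$ in place of $C$.
The same argument shows that $\bbK^W=\bbK$ for every class ground $W$,
and again it suffices to find a full model.
Take $\ka$ as in Theorem \ref{thmB}(2), and let $K$ be given by Fact \ref{woodin} applied in $\bbC$.
By Fact \ref{hamkins}, $K$ has the $\ka$-covering and the $\ka$-approximation properties
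for sets of ordinals in $\bbC$.
Since $\bbC$ has both properties in $V$, so does $K$, as in Lemma \ref{trans}.
Hence $K$ is full, and the proof of Theorem \ref{thmC} is complete.

\medskip

We end with two questions.
If the sequence $\seq{M_n \mid n<\om}$ of Section 4 is eventually constant,
then $\bbC$ is a model of $\ZFC$ with no class ground other than itself.

\begin{question}
Suppose there is a proper class of extendible cardinals.
Can the Axiom of Choice fail in $\bbC$?
Can the HOD Conjecture be removed from the last sentence of Theorem \ref{thmC}?
\end{question}

The theory of the mantle can be altered by a set forcing followed by a sparse iteration,
but the theory of $\bbK$ cannot.

\begin{question}
Do large cardinal axioms decide the Continuum Hypothesis in $\bbK$?
\end{question}

\end{document}
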